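\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\axl}{axl}
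\DeclareMathOperator{\supp}{supp}

\title{$L^p$-trace-free Korn inequalities for incompatible tensor fields\\ via approximation by affine fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $1<p<\infty$. We give a short proof of the inequality
\[
\inf_{T\in K_{dS,dC}}\norm{P-T}_{L^p(\Omega)}\le c\,\big(\norm{\dev\sym P}_{L^p(\Omega)}+\norm{\dev\Curl P}_{W^{-1,p}(\Omega)}\big)
\]
of Lewintan and Neff, where $K_{dS,dC}$ is the eight-dimensional kernel of the right-hand side. We also prove its counterpart for fields whose tangential trace vanishes on an open part of the boundary. Nye's formula, applied twice, controls the second derivatives of $P$. An averaged Taylor formula then places $P$ near an affine field, and both inequalities reduce to the equivalence of norms in finite dimensions. The only substantial theorem we quote is Mikhlin's multiplier theorem. In particular, we assume neither a Korn inequality nor the Ne\v{c}as estimate, and we use no compact embedding.
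\end{abstract}

\noindent\textbf{AMS 2020 subject classification:} Primary 35A23; Secondary 35B45, 35Q74, 46E35.

\smallskip
\noindent\textbf{Keywords:} trace-free Korn inequality, incompatible tensor fields, Nye's formula, Ne\v{c}as estimate, averaged Taylor formula.

\section{Introduction}

Coercivity in linear elasticity comes from Korn's first inequality,
\[
\norm{\D u}_{L^p(\Omega)}\le c\,\norm{\sym\D u}_{L^p(\Omega)}\qquad\text{for all }u\in W^{1,p}_0(\Omega,\R^3),\quad 1<p<\infty .
\]
This estimate has been sharpened in two directions. First, the trace-free part $\dev\sym\D u$ suffices on the right \cite{Reshetnyak,Dain,Schirra}. Second, $\D u$ may be replaced by an arbitrary tensor field $P$ if $\Curl P$ is added on the right, see \cite{NPW} for $p=2$ and \cite{LN1} for general $p$. The second extension is the one needed in gradient plasticity and in micromorphic models. Bauer, Neff, Pauly and Starke \cite{BNPS} combined the two for $p=2$ under boundary conditions. The full $L^p$-result consists of the following two theorems of Lewintan and Neff \cite{LN}.

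\begin{theorem}\label{thm:1}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $1<p<\infty$. Then, with $c=c(p,\Omega)$, every $P\in L^p(\Omega,\R^{3\times3})$ satisfies
\[
\inf_{T\in K_{dS,dC}}\norm{P-T}_{L^p(\Omega)}\le c\,\big(\norm{\dev\sym P}_{L^p(\Omega)}+\norm{\dev\Curl P}_{W^{-1,p}(\Omega)}\big).
\]
The kernel $K_{dS,dC}$ of the right-hand side consists of the fields
\begin{equation}\label{eq:kernel}
T(x)=\Anti(\widetilde A x+\beta x+b)+\big(\langle\axl\widetilde A,x\rangle+\gamma\big)\cdot\id,
\qquad \widetilde A\in\mathfrak{so}(3),\ b\in\R^3,\ \beta,\gamma\in\R .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\Omega$ and $p$ be as above, and let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. Then, with $c=c(p,\Omega,\Gamma)$, every $P\in W^{1,p}(\Curl;\Omega,\R^{3\times3})$ with $P\times\nu=0$ on $\Gamma$ satisfies
\[
\norm{P}_{L^p(\Omega)}+\norm{\Curl P}_{L^p(\Omega)}\le c\,\big(\norm{\dev\sym P}_{L^p(\Omega)}+\norm{\dev\Curl P}_{L^p(\Omega)}\big).
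\]
\end{theorem}

The proof in \cite{LN} starts from the third-order relation
\[
\D^3(A+\zeta\cdot\id)=L\big(\D^2\dev\Curl(A+\zeta\cdot\id)\big)
\]
for skew-symmetric $A$ and scalar $\zeta$, derived with Kr\"oner's incompatibility operator. It quotes the Lions lemma and the Ne\v{c}as estimate \cite{Necas} and applies them at three levels of regularity. The kernel is found with the classical Korn inequality, and a lower-order term is removed by the Hahn--Banach theorem and a compactness argument. The boundary condition takes a second compactness argument and two algebraic observations on $P\times\nu$.

Later work has widened the scope. Lewintan, M\"uller and Neff \cite{LMN} treat $\dev\sym\Curl$ by the same scheme. Gmeineder, Lewintan and Neff \cite{GLN} characterize the admissible pairs of operators by a complex ellipticity condition, again relying on the Ne\v{c}as--Lions lemma. Isett, Mao, Oh and Tao \cite{IMOT} develop a general theory of integral formulas for overdetermined operators, which includes estimates in negative norms.

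\medskip
Our aim is a proof of Theorems \ref{thm:1} and \ref{thm:2} that is both shorter and self-contained. Everything is deduced from the chain
\begin{equation}\label{eq:chain}
\inf_{\ell\text{ affine}}\norm{P-\ell}_{L^p(\Omega)}\le c\,\norm{\D^2P}_{W^{-2,p}(\Omega)}
\le c\,\big(\norm{\dev\sym P}_{L^p(\Omega)}+\norm{\dev\Curl P}_{W^{-1,p}(\Omega)}\big).
\end{equation}
The second inequality is Nye's formula, used twice, and the same calculation displays the kernel. The first inequality is Taylor's formula, averaged over a small ball. Once \eqref{eq:chain} is known, an estimate need only be checked on affine fields, which form a finite-dimensional space. The boundary condition enters only through extension by zero.

Several ingredients are borrowed. Splitting off $\dev\sym P$ and taking the $\Curl$ of the transposed equation are ideas of \cite{LN}. Our second-order relation could be assembled from identities found there, although that proof does not use it. The first inequality in \eqref{eq:chain} is a known form of Ne\v{c}as' estimate. We prove it by the device of averaging over a cone, which goes back to Sobolev and Calder\'on \cite{Calderon} and was applied to coercive inequalities by Smith \cite{Smith} and Reshetnyak \cite{Reshetnyak}. The passage from polynomial approximation to general seminorms is that of Deny--Lions and Bramble--Hilbert \cite{DL,BH}. What we contribute is the reduction of the whole result to \eqref{eq:chain}, with a direct proof of each half.

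Section \ref{sec:prelim} contains the algebraic lemma and the approximation lemma. Section \ref{sec:main} derives the theorems from them.

\section{Notations and preliminaries}\label{sec:prelim}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and $\Omega\subset\R^3$ is a bounded Lipschitz domain; in particular, it is connected. We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$ and $\norm{\cdot}_{-k,p}$ for the norm of $W^{-k,p}(\Omega)$, the dual of $W^{k,p'}_0(\Omega)$. By definition of these spaces, $L^p$ embeds continuously into $W^{-1,p}$, and differentiation is bounded from $L^p$ to $W^{-1,p}$ and from $W^{-1,p}$ to $W^{-2,p}$. The constants $c$ never depend on the functions being estimated, and $L$ stands for a linear map with constant coefficients.

For $X\in\R^{3\times3}$, the symmetric and skew-symmetric parts are $\sym X$ and $\skw X$, and $\dev X=X-\frac13\tr X\cdot\id$. The isomorphism $\Anti:\R^3\to\mathfrak{so}(3)$ is given by $\Anti(a)\,b=a\times b$, and $\axl$ is its inverse. We set $(\D a)_{ij}=\partial_ja_i$. The operators $\Curl$ and $\Div$ act row by row, so that $\Curl\D a=0$ and $\Div\Curl P=0$.

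The $i$-th row of $\Anti a+\zeta\cdot\id$ is $e_i\times a+\zeta e_i$, and the curl of this row is $(\dv a)\,e_i-\partial_ia+\nabla\zeta\times e_i$. This proves Nye's formula \cite{Nye} in the form
\begin{equation}\label{eq:Nye}
\big(\Curl(\Anti a+\zeta\cdot\id)\big)^T=\dv a\cdot\id-\D a+\Anti\nabla\zeta .
\end{equation}

\begin{lemma}\label{lem:algebra}
Let $R=\Anti a+\zeta\cdot\id$ with $a\in\mathcal D'(\Omega,\R^3)$ and $\zeta\in\mathcal D'(\Omega)$. Then
\[
\D^2R=L(\D\dev\Curl R).
\]
Moreover, $\dev\Curl R=0$ if and only if $R$ is of the form \eqref{eq:kernel}.
\end{lemma}

\begin{proof}
Put $F=(\dev\Curl R)^T$ and $\beta=\frac13\dv a$. The trace-free part of \eqref{eq:Nye} reads
\begin{equation}\label{eq:once}
F+\D a=\Anti\nabla\zeta+\beta\cdot\id .
\end{equation}
The right-hand side has the same shape as $R$, so \eqref{eq:Nye} applies to it. Since $\Curl\D a=0$, we get
\[
G:=(\Curl F)^T=\Delta\zeta\cdot\id-\D^2\zeta+\Anti\nabla\beta .
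\]
In particular $\tr G=2\Delta\zeta$, and therefore
\begin{equation}\label{eq:twice}
\nabla\beta=\axl\skw G,\qquad \D^2\zeta=\tfrac12\tr G\cdot\id-\sym G .
\end{equation}
Thus $\nabla\beta$ and $\D^2\zeta$ are of the form $L(\D F)$. Differentiating \eqref{eq:once} shows the same for $\D^2a$.

If $F=0$, then by \eqref{eq:twice} both $\beta$ and $\widetilde A:=\Anti\nabla\zeta$ are constant, and \eqref{eq:once} becomes $\D a=\widetilde A+\beta\cdot\id$. Integration gives \eqref{eq:kernel}. Conversely, inserting \eqref{eq:kernel} into \eqref{eq:once} gives $F=0$.
\end{proof}

The Lipschitz boundary provides the following cone property.

\begin{observation}\label{obs:cone}
For each $x_0\in\overline\Omega$ there are an open ball $B$ centered at $x_0$ and an open ball $Z$ such that
\begin{equation}\label{eq:cone}
B+Z\subset\Omega\qquad\text{and}\qquad (B\cap\Omega)+tZ\subset\Omega\quad\text{for }0\le t\le1 .
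\end{equation}
\end{observation}

\begin{proof}
If $x_0\in\Omega$, take both balls small, with $Z$ centered at $0$. Otherwise choose Cartesian coordinates with origin $x_0$ in which $\Omega\cap B_\rho(0)$ is the part of $B_\rho(0)$ above the graph of an $M$-Lipschitz function. Adding a vector from the cone $C=\{z: z_3>M|(z_1,z_2)|\}$ to a point on or above the graph gives a point above the graph. So we may take $B=B_r(0)$ and $Z=B_r(se_3)$, where $s,r>0$ satisfy $B_{2r}(se_3)\subset C\cap B_\rho(0)$.
\end{proof}

We quote one result from harmonic analysis \cite[Ch.~IV, Theorem 3]{Stein}. For $q=2$ it is immediate from Plancherel's theorem.

\begin{theorem}[Mikhlin]\label{thm:Mikhlin}
Let $m\in C^\infty(\R^3)$ satisfy $|\partial^\alpha m(\xi)|\le c\,|\xi|^{-|\alpha|}$ for $\xi\ne0$ and $|\alpha|\le2$. Then the Fourier multiplier $g\mapsto(m\hat g)^\vee$ is bounded on $L^q(\R^3)$ for $1<q<\infty$.
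\end{theorem}

\begin{lemma}\label{lem:affine}
Let $u\in\mathcal D'(\Omega,\R^d)$ with $\D^2u\in W^{-2,p}(\Omega)$. Then $u\in L^p(\Omega,\R^d)$, and there is an affine map $\ell$ with
\[
\norm{u-\ell}_p\le c\,\norm{\D^2u}_{-2,p}.
\]
\end{lemma}

\begin{proof}
We may assume $d=1$. Put $\delta=\norm{\D^2u}_{-2,p}$. We first work on $U=B\cap\Omega$, where $x_0$, $B$ and $Z$ are as in Observation \ref{obs:cone}. Fix $\varphi\in C_c^\infty(Z)$ with $\int\varphi=1$.

For a test function $g\in C_c^\infty(U)$, Taylor's formula gives
\[
g(x)=g(x-z)+\langle z,\nabla g(x-z)\rangle+\sum_{i,j}\int_0^1t\,z_iz_j\,(\partial_i\partial_jg)(x-tz)\dd t .
\]
Multiply by $\varphi(z)$ and integrate in $z$. With $\Phi=\varphi+\dv(z\varphi)$ and $\varphi_{ij}=z_iz_j\varphi$, the result is
\begin{equation}\label{eq:split}
g=\Phi*g+\sum_{i,j}\partial_i\partial_jw_{ij},\qquad w_{ij}(x)=\int_0^1\!\!\int_Z t\,\varphi_{ij}(z)\,g(x-tz)\dd z\dd t .
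\end{equation}
By \eqref{eq:cone}, the functions $\Phi*g$ and $w_{ij}$ belong to $C_c^\infty(\Omega)$.

\emph{The remainder.} We have $\hat w_{ij}=m_{ij}\,\hat g$ with $m_{ij}(\xi)=\int_0^1t\,\hat\varphi_{ij}(t\xi)\dd t$. Since $\hat\varphi_{ij}$ is a Schwartz function,
\[
|\partial^\alpha m_{ij}(\xi)|\le c\int_0^1\frac{t^{1+|\alpha|}}{(1+t|\xi|)^{3+|\alpha|}}\dd t\le\frac{c}{(1+|\xi|)^{2+|\alpha|}}\qquad(|\alpha|\le2),
\]
where for $|\xi|\ge1$ one substitutes $s=t|\xi|$. Hence Theorem \ref{thm:Mikhlin} applies to $\xi^\sigma m_{ij}$ for all $|\sigma|\le2$. It gives $\norm{w_{ij}}_{W^{2,p'}}\le c\,\norm{g}_{p'}$, so that
\begin{equation}\label{eq:remainder}
|\langle u,\partial_i\partial_jw_{ij}\rangle|=|\langle\partial_i\partial_ju,w_{ij}\rangle|\le c\,\delta\,\norm{g}_{p'} .
\end{equation}

\emph{The smooth term.} We have $\langle u,\Phi*g\rangle=\int v\,g\dd x$, where $v(x)=\langle u,\Phi(\cdot-x)\rangle$. As $B+Z\subset\Omega$, the function $v$ is defined and smooth on the whole ball $B$, and
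\[
|\partial_i\partial_jv(x)|=|\langle\partial_i\partial_ju,\Phi(\cdot-x)\rangle|\le c\,\delta\qquad\text{for }x\in B .
\]
The first-order Taylor polynomial $\ell_U$ of $v$ at $x_0$ therefore satisfies $|v-\ell_U|\le c\,\delta$ on $B$. Together with \eqref{eq:split} and \eqref{eq:remainder}, this yields $|\langle u-\ell_U,g\rangle|\le c\,\delta\,\norm{g}_{p'}$ for all $g\in C_c^\infty(U)$. By duality, $u\in L^p(U)$ and
\[
\norm{u-\ell_U}_{L^p(U)}\le c\,\delta .
\]

\emph{Gluing.} Finitely many balls $B$ cover $\overline\Omega$, so the corresponding sets $U$ cover $\Omega$. If two of them, $U$ and $V$, intersect, then the equivalence of norms on affine functions gives
\[
\norm{\ell_U-\ell_V}_p\le c\,\norm{\ell_U-\ell_V}_{L^p(U\cap V)}\le c\,\delta .
\]
Since $\Omega$ is connected, any two of the sets are joined by a chain of intersecting ones. Hence any one of the $\ell_U$ serves as $\ell$.
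\end{proof}

\begin{corollary}\label{cor:seminorm}
Let $[\,\cdot\,]$ be a continuous seminorm on $L^p(\Omega,\R^d)$, and let $K$ be the space of affine maps on which it vanishes. Then, with $c$ depending also on the seminorm,
\[
\inf_{T\in K}\norm{u-T}_p\le c\,\big(\norm{\D^2u}_{-2,p}+[u]\big)\qquad\text{for all }u\in L^p(\Omega,\R^d).
\]
\end{corollary}

\begin{proof}
On the finite-dimensional space of affine maps modulo $K$, both $[\,\cdot\,]$ and the $L^p$-distance to $K$ are norms. With $\ell$ from Lemma \ref{lem:affine} we thus have
\[
\inf_{T\in K}\norm{u-T}_p\le\norm{u-\ell}_p+c\,[\ell]\le c\,\big(\norm{u-\ell}_p+[u]\big)\le c\,\big(\norm{\D^2u}_{-2,p}+[u]\big).\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

Let $W^{1,p}(\Curl;\Omega,\R^{3\times3})$ be the space of all $P\in L^p(\Omega,\R^{3\times3})$ with $\Curl P\in L^p(\Omega,\R^{3\times3})$. For such $P$, the condition $P\times\nu=0$ on $\Gamma$ is understood weakly:
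\begin{equation}\label{eq:Green}
\int_\Omega\langle\Curl P,Q\rangle\dd x=\int_\Omega\langle P,\Curl Q\rangle\dd x
\end{equation}
for all $Q\in C_c^\infty(\R^3,\R^{3\times3})$ with $\supp Q\cap\partial\Omega\subseteq\Gamma$. This covers both spaces used in \cite{LN}. For $\Gamma=\partial\Omega$, \eqref{eq:Green} is part of the definition of a vanishing tangential trace. For general $\Gamma$, it holds for smooth fields vanishing on $\Gamma$ and passes to their limits in $W^{1,p}(\Curl)$.

Each result below comes from Corollary \ref{cor:seminorm} with a suitable seminorm. We begin with the norm equivalence of \cite{LN}. As in \cite{BNPS}, we use that $\Curl P$ is divergence-free.

\begin{lemma}\label{lem:norms}
If $P$ and $\dev\Curl P$ belong to $L^p(\Omega,\R^{3\times3})$, then so does $\Curl P$, and
\[
\norm{\Curl P}_p\le c\,\big(\norm{P}_p+\norm{\dev\Curl P}_p\big).
\]
\end{lemma}

\begin{proof}
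Write $\Curl P=\dev\Curl P+\tau\cdot\id$. Taking the divergence gives $\nabla\tau=-\Div\dev\Curl P$, whence $\norm{\D^2\tau}_{-2,p}\le c\,\norm{\dev\Curl P}_p$. So $\tau\in L^p(\Omega)$ by Lemma \ref{lem:affine}. Now apply Corollary \ref{cor:seminorm} with $[\,\cdot\,]=\norm{\cdot}_{-1,p}$, for which $K=\{0\}$, and note that $\norm{\tau}_{-1,p}\le c\,\norm{P}_p$.
\end{proof}

From now on we abbreviate
\[
N(P)=\norm{\dev\sym P}_p+\norm{\dev\Curl P}_{-1,p}.
\]

\begin{proof}[Proof of Theorem \ref{thm:1}]
Split $P=S+R$ with $S=\dev\sym P$. Then $R=\skw P+\frac13\tr P\cdot\id$ is of the form $\Anti a+\zeta\cdot\id$, and Lemma \ref{lem:algebra} gives
\[
\D^2P=\D^2S+L(\D\dev\Curl P-\D\dev\Curl S).
\]
Consequently,
\begin{equation}\label{eq:Hessian}
\norm{\D^2P}_{-2,p}\le c\,N(P).
\end{equation}
Now $N$ is a continuous seminorm on $L^p(\Omega,\R^{3\times3})$. By Lemma \ref{lem:algebra}, it vanishes exactly on the fields \eqref{eq:kernel}, and these are affine. The claim follows from \eqref{eq:Hessian} and Corollary \ref{cor:seminorm} with $[\,\cdot\,]=N$.
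\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\omega\subset\Omega$ be open and non-empty. An affine field that vanishes on $\omega$ is zero. So \eqref{eq:Hessian} and Corollary \ref{cor:seminorm} with $[\,\cdot\,]=\norm{\cdot}_{L^p(\omega)}$ give, for all $P\in L^p(\Omega,\R^{3\times3})$,
\begin{equation}\label{eq:anchor}
\norm{P}_p\le c\,\big(N(P)+\norm{P}_{L^p(\omega)}\big).
\end{equation}

Now let $P$ be as in the theorem, and put $E=\norm{\dev\sym P}_p+\norm{\dev\Curl P}_p$, so that $N(P)\le c\,E$. Fix an open ball $B$ centered at a point of $\Gamma$ with $B\cap\partial\Omega\subseteq\Gamma$, and extend $P$ by zero to a field $\widetilde P$. By \eqref{eq:Green}, the distribution $\Curl\widetilde P$ coincides in $B$ with the extension of $\Curl P$ by zero. Moreover, $\widetilde P$ vanishes on $B\setminus\overline\Omega$, which is non-empty because $\Omega$ is Lipschitz.

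We use \eqref{eq:anchor} twice. On the domain $B$, with $\omega=B\setminus\overline\Omega$, it gives $\norm{P}_{L^p(B\cap\Omega)}=\norm{\widetilde P}_{L^p(B)}\le c\,E$. On the domain $\Omega$, with $\omega=B\cap\Omega$, it then gives $\norm{P}_p\le c\,E$. Finally, $\norm{\Curl P}_p\le c\,E$ by Lemma \ref{lem:norms}.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:Hessian} is valid for distributions. By Lemma \ref{lem:affine}, every $P\in\mathcal D'(\Omega,\R^{3\times3})$ with $\dev\sym P\in L^p$ and $\dev\Curl P\in W^{-1,p}$ thus belongs to $L^p$. This is the regularity statement of \cite[Section 3]{LN}.
\end{remark}

\begin{remark}
The two companion inequalities of \cite[Section 3]{LN} have the right-hand sides
\[
\norm{\dev\sym P}_p+\norm{\Curl P}_{-1,p}\qquad\text{and}\qquad\norm{\sym P}_p+\norm{\dev\Curl P}_{-1,p}.
\]
Each is a continuous seminorm on $L^p$ that dominates $N$ up to a constant, so both inequalities follow from \eqref{eq:Hessian} and Corollary \ref{cor:seminorm}. The fields \eqref{eq:kernel} satisfy $\Curl T=2\beta\cdot\id$ and $\sym T=(\langle\axl\widetilde A,x\rangle+\gamma)\cdot\id$. The kernel is therefore given by $\beta=0$ in the first case, and by $\widetilde A=0$, $\gamma=0$ in the second.
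\end{remark}

\end{document}
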